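\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{alg}{Algorithm}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\eps{\varepsilon}

\title{Second Hamilton cycles in graphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is uniquely Hamiltonian if it has exactly one Hamilton cycle.
We analyse a randomised algorithm that, given a Hamilton cycle, looks
for a set of vertices certifying that there is another one. We deduce
that a Hamiltonian graph with minimum degree $\delta\ge6$, maximum
degree $\Delta$ and girth $g\ge K(1+\log\log\Delta/\log\delta)$ has at
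least $2^{cg}$ Hamilton cycles, where $K$ and $c$ are positive absolute
constants. In particular, once the girth exceeds an absolute constant,
no $r$-regular graph with $r\ge5$ is uniquely Hamiltonian. Without a
girth condition this is known for odd $r$ and for $r\ge17$. The case
$r=4$, which is Sheehan's conjecture, is not covered.
\end{abstract}

\section{Introduction}

A graph is \textit{uniquely Hamiltonian} if it contains exactly one
Hamilton cycle. (All our graphs are finite and simple.) Cycles have
this property, and it is an old problem to decide which conditions on
the degrees rule it out. A theorem of Smith, published by
Tutte~\cite{tutte}, implies that no cubic graph is uniquely
Hamiltonian. Thomason~\cite{thomason} extended this to all graphs whose
degrees are odd.

In 1975, Sheehan~\cite{sheehan} conjectured that no $4$-regular graph
is uniquely Hamiltonian. By Thomason's theorem and Petersen's
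$2$-factor theorem, the conjecture is equivalent to the same assertion
for $r$-regular graphs and all $r\ge3$. Thomassen~\cite{thomassen98}
proved the assertion for $r\ge300$. The bound was lowered to $r\ge23$
by Haxell, Seamone and Verstra\"ete~\cite{hsv}, and recently to
$r\ge17$ by Liu, Liu and Ning~\cite{lln}. These proofs find a set of
vertices that is independent in a given Hamilton cycle and dominating
in the rest of the graph. Goedgebeur et al.~\cite{gjlsz} showed that
such a set need not exist when $r$ is $5$ or $6$.

For graphs that are not regular, Bondy and Jackson~\cite{bj} proved
that a uniquely Hamiltonian graph on $n$ vertices has minimum degree
$O(\log n)$, and Abbasi and Jamshed~\cite{aj} improved the constant. In
the other direction, Fleischner~\cite{fleischner} constructed uniquely
Hamiltonian graphs with minimum degree $4$; see also~\cite{bd}. There
are also examples with minimum degree $3$ and girth $5$~\cite{gmz},
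where the \textit{girth} is the least length of a cycle. Bipartite
graphs are better understood. Thomassen~\cite{thomassen96} showed that
a bipartite Hamiltonian graph with minimum degree at least $4$ has a
number of Hamilton cycles that is at least exponential in its girth.

We show that large girth allows the degree conditions above to be
replaced by minimum degree $6$, with no assumption of regularity or
bipartiteness. Logarithms are to base $2$.

\begin{thm}\label{main}
There are absolute constants $K,c>0$ with the following property. Let
$G$ be a Hamiltonian graph with minimum degree $\delta\ge6$, maximum
degree $\Delta$ and girth
\begin{equation}\label{girth}
g\ge K\left(1+\frac{\log\log\Delta}{\log\delta}\right).
\end{equation}
Then $G$ has at least $2^{cg}$ Hamilton cycles. In particular, $G$ is
not uniquely Hamiltonian.
\end{thm}

If $G$ is regular, or more generally if $\Delta\le2^\delta$, the right
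side of (\ref{girth}) is at most $2K$. Thomason's theorem deals with
degrees $3$ and $5$. So, for regular graphs with large girth, the
problem is settled in every degree but one.

\begin{cor}\label{regular}
There is an absolute constant $g_0$ such that, for every $r\ge3$ other
than $r=4$, every Hamiltonian $r$-regular graph with girth at least
$g_0$ has a second Hamilton cycle.
\end{cor}

The degrees not covered by~\cite{thomason} and~\cite{lln} are
$r=6,8,\ldots,16$. Next, suppose that $g\ge2K$ and that (\ref{girth})
fails. Then $\log\log\Delta/\log\delta>g/(2K)$. This gives the
following improvement of the logarithmic bounds of~\cite{bj}
and~\cite{aj}, which already takes effect at constant girth.

\begin{cor}\label{mindeg}
A uniquely Hamiltonian graph with $n$ vertices and girth $g\ge2K$ has
minimum degree at most $\max\{5,(\log n)^{2K/g}\}$. In particular, a
uniquely Hamiltonian graph with minimum degree at least $6$ contains a
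cycle of length $O(\log\log n)$.
\end{cor}

We stress that we do not prove Sheehan's conjecture, even for large
girth: our argument gives nothing for minimum degree $4$ or $5$. We
also make no attempt to optimise $K$ and $c$.

The proof of Theorem~\ref{main} is organised as follows. In
Section~\ref{sec:alg} we recall a parity lemma of Thomassen and give a
randomised algorithm that looks for a set to which the lemma applies.
The algorithm deletes vertices until none needs to be deleted, and the
task is to show that something can be left. In
Sections~\ref{sec:ind} and~\ref{sec:rec} we use the girth to prove
independence lemmas, and from them a recurrence equation for the first
rounds of deletion. This way of analysing a local algorithm on a graph
with large girth is used by Lauer and Wormald~\cite{lw} and by Hoppen
and Wormald~\cite{hw}, and the recurrence is of the And-Or type studied
in~\cite{lms}.

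The recurrence says nothing about later rounds, and its rate of
convergence is too slow for a direct use of the Lov\'asz local lemma.
In Section~\ref{sec:rel} we therefore single out vertices whose
conditional probability of being deleted is doubly exponentially small.
This is done by squaring an error probability at each scale, a device
familiar from renormalisation arguments in percolation. In
Section~\ref{sec:proof} the local lemma, which was first applied to
this problem in~\cite{thomassen98}, shows that all these vertices can
survive together.

\section{An algorithm}\label{sec:alg}

From now on, $G=(V,E)$ is a graph with minimum degree $\delta\ge6$,
maximum degree $\Delta$ and girth $g$, and $C$ is a Hamilton cycle of
$G$. We orient $C$ and write $v^+$ and $v^-$ for the successor and the
predecessor of $v$. These are the \textit{$C$-neighbours} of $v$. An
edge of $G$ that is not in $C$ is a \textit{chord}.

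\begin{defn}
Let $F$ be a set of chords. A set $S\subseteq V$ is {\em anchored} by
$F$ if $S$ is nonempty, no two vertices of $S$ are consecutive on $C$,
and every $C$-neighbour of a vertex of $S$ is joined to $S$ by a chord
in $F$.
\end{defn}

Only the $C$-neighbours of $S$ have to be dominated, and this will be
important. The next lemma is due to Thomassen~\cite{thomassen97,
thomassen98}. We include its proof, which uses the method
of~\cite{thomason}.

\begin{lemma}\label{parity}
If some set is anchored by $F$, then $C\cup F$ contains a Hamilton
cycle other than $C$.
\end{lemma}

\begin{proof}
Let $S$ be anchored by $F$. The graph $C-S$ consists of $|S|$ paths,
which we call arcs, and their ends are the $C$-neighbours of $S$. For
each of these vertices choose one chord in $F$ joining it to $S$. Let
$H$ be the union of $C$ and the chosen chords. Then $H-S=C-S$, and
every end of an arc has degree $3$ in $H$.

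Fix $s\in S$. Let $\mathcal P$ be the set of Hamilton paths of $H$ that
begin with $s,s^+$ and contain all edges of $C-S$. On a path
$P\in\mathcal P$, each of the $|S|$ arcs is immediately preceded by a
vertex of $S$. Hence every vertex of $S$ is followed by an arc, and the
last vertex $v$ of $P$ is an end of an arc. There are exactly two edges
$vw$ of $H$ outside $P$, and both have $w\in S$. If $w=s$, then $P+vw$
is a Hamilton cycle. If $w\ne s$, let $w'$ follow $w$ on $P$. Then
$P+vw-ww'$ is in $\mathcal P$, and we declare it adjacent to $P$.

This adjacency is symmetric. In the resulting graph on $\mathcal P$, a
path has degree $1$ if it closes to a Hamilton cycle, and degree $2$
otherwise. The cycle $C$ gives one path of degree $1$, so there is
another, and it closes to a different Hamilton cycle.
\end{proof}

Put $k=4$ if $\delta\le65$, and $k=\delta-2$ otherwise. Thus either
$k=4$ or $k\ge64$. For every vertex $v$, fix a set $\Gamma(v)$ of $k$
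vertices joined to $v$ by chords. It may happen that $w\in\Gamma(v)$
and $v\notin\Gamma(w)$.

Let $\eps>0$ be a small absolute constant, to be fixed in
Lemma~\ref{numerics}, and put
\[
b=\lceil\eps^{-2}\rceil,\qquad
p=\sum_{\substack{1\le j\le b\\ j\text{ odd}}}\eps(1-\eps)^j .
\]
Then $p\to1/2$ as $\eps\to0$. We assume throughout that $g>b+1$.

All the randomness comes from the following mutually independent
choices, which we call \textit{labels}. Each vertex is \textit{marked}
with probability $\eps$. Each chord is \textit{open} with probability
$1-\eps$. Each ordered pair $(v,w)$ with $w\in\Gamma(v)$ and
$v\in\Gamma(w)$ has a \textit{coin}, which shows heads with probability
$1-p$.

\begin{defn}\label{colours}
A vertex $v$ is {\em amber} if, on walking backwards along $C$ from
$v$, the first marked vertex (counting $v$ itself) is reached after $j$
steps, where $j$ is odd and $j\le b$. It is {\em blue} if $v^-$ is
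amber, and {\em white} if it is neither amber nor blue. The sets of
amber and blue vertices are denoted by $A$ and $B$.

A pair $(v,w)$ with $w\in\Gamma(v)$ is {\em vacant} if
$\Gamma(w)\setminus\{v\}$ contains no amber vertex and the coin of
$(v,w)$, if there is one, shows heads.
\end{defn}

The successor of an amber vertex is never amber. So $A$ and $B$ are
disjoint, and neither contains two consecutive vertices of $C$. A
vertex is amber with probability $p$ and blue with probability $p$. Its
colour depends only on its own mark and those of its $b+1$
predecessors. The only purpose of the coins is to make the probability
of vacancy the same for all pairs.

The anchored set will consist mostly of amber vertices. However, if a
blue vertex $w$ has no amber vertex in $\Gamma(w)$, we discard its
$C$-neighbours and allow $w$ to be used in their place. In the next
definition, $X$ should be thought of as the set of vertices that we
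still expect to be able to dominate.

\begin{defn}\label{operator}
For $X\subseteq V$, let
\begin{align*}
S_1(X)&=\{w\in A: w^+,w^-\in X\},\\
D(X)&=\{v\in V: \text{$vw$ is open for some }
       w\in\Gamma(v)\cap S_1(X)\},\\
S_2(X)&=\{w\in B: \Gamma(w)\cap A=\emptyset \text{ and }
       w^+,w^-\in D(X)\}.
\end{align*}
A vertex $w\in\Gamma(v)$ is a {\em reserve} for $v$ with respect to $X$
if $w$ is blue, $vw$ is open, $(v,w)$ is vacant and $w^+,w^-\in D(X)$.
Finally, let
\[
T(X)=D(X)\cup\{v: \Gamma(v)\cap A\ne\emptyset
\text{ and $v$ has a reserve with respect to $X$}\}.
\]
\end{defn}

The map $T$ is monotone: if $X\subseteq X'$, then
$T(X)\subseteq T(X')$. We write $T^L$ for its $L$th iterate. The sets
$V,T(V),T^2(V),\ldots$ decrease, so the following algorithm terminates.

\begin{alg}\label{alg}
\

\noindent Input: A graph $G$, a Hamilton cycle $C$ and the sets
$\Gamma(v)$.
\begin{enumerate}
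\item Choose the labels and colour the vertices.
\item Start with $X=V$, and replace $X$ by $T(X)$ until $X=T(X)$.
\item Put $S=S_1(X)\cup S_2(X)$.
\end{enumerate}
\noindent Output: The sets $X$ and $S$.
\end{alg}

\begin{lemma}\label{correct}
Suppose that $\emptyset\ne Y\subseteq T^L(Y)$ for some $Y\subseteq V$
and $L\ge1$. Then the set $S$ produced by Algorithm~\ref{alg} is
anchored by the open chords.
\end{lemma}

\begin{proof}
By monotonicity, $Y\subseteq T^{iL}(Y)\subseteq T^{iL}(V)$ for every
$i$. So the final set $X$ contains $Y$. Since $T(X)=X$ is nonempty, so
is $D(X)$, and hence so is $S_1(X)$.

Neither $S_1(X)\subseteq A$ nor $S_2(X)\subseteq B$ contains two
consecutive vertices. Every $v\in T(X)$ has an amber vertex in
$\Gamma(v)$, so $X$ is disjoint from $S_2(X)$. The $C$-neighbours of
$S_1(X)$ lie in $X$, and therefore no two vertices of $S$ are
consecutive.

A $C$-neighbour of $S_2(X)$ lies in $D(X)$, so it is joined to $S$ by
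an open chord. Now let $v$ be a $C$-neighbour of $S_1(X)$. Then
$v\in T(X)$, and $v$ is not amber. If $v\in D(X)$, we are done.
Otherwise $v$ has a reserve $w$. As $(v,w)$ is vacant and $v$ is not
amber, $\Gamma(w)\cap A=\emptyset$. Thus $w\in S_2(X)$, and the chord
$vw$ is open.
\end{proof}

\section{Independence lemmas}\label{sec:ind}

We now show that the first rounds of Algorithm~\ref{alg} are described
by a branching process. A walk is \textit{reduced} if it never
traverses an edge and then immediately traverses it backwards. To a
reduced walk whose last edge is a chord, traversed from $x$ to $w$, we
attach the following \textit{data}: the colour of $w$, whether $xw$ is
open, and the coin of $(x,w)$ if there is one.

\begin{lemma}\label{walks}
Let $v\in V$ and suppose that $g>2h+b+1$. Then the reduced walks from
$v$ of length at most $h$ have distinct last vertices, and all the data
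attached to them are mutually independent.
\end{lemma}

\begin{proof}
The union of two distinct reduced walks with the same first and last
vertices contains a cycle. Since $g>2h$, the walks in the statement
therefore have distinct last vertices and form a tree. In particular,
their last edges are distinct, so the chords and coins in the data are
distinct.

It remains to check that the colours depend on disjoint sets of marks.
Let two of the walks end with chords, at vertices $w\ne w'$. If the
colours of $w$ and $w'$ depend on a common mark, then $C$ contains a
path from $w$ to $w'$ of length at most $b+1$. Appending this path to
the first walk gives a reduced walk to $w'$ that ends with an edge of
$C$. It differs from the second walk, so $G$ has a cycle of length at
most $2h+b+1$, a contradiction.
\end{proof}

To \textit{explore} a vertex $v$ is to do the following for each
$w\in\Gamma(v)$. First reveal the colour of $w$ and whether $vw$ is
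open.
\begin{enumerate}
\item[(a)] If $w$ is amber, declare $w^+$ and $w^-$ to be
\textit{children} of $v$.
\item[(b)] If $w$ is blue, reveal the colours in
$\Gamma(w)\setminus\{v\}$ and the coin of $(v,w)$ if there is one.
For each $y\in\{w^+,w^-\}$ and $z\in\Gamma(y)$, reveal the colour of
$z$ and whether $yz$ is open. If $z$ is amber, declare $z^+$ and $z^-$
to be children of $v$.
\end{enumerate}
A vertex has at most $4k^2$ children. Let $Z_0(v)=\{v\}$, and let
$Z_{i+1}(v)$ be the set of children of vertices in $Z_i(v)$. The
\textit{record} $\mathcal R_L(v)$ consists of everything revealed by
exploring the vertices of $Z_0(v),\ldots,Z_{L-1}(v)$. By
Definition~\ref{operator} and induction, $\mathcal R_L(v)$ and
$X\cap Z_L(v)$ determine whether $v\in T^L(X)$.

\begin{lemma}\label{branching}
Suppose that $g>8(L+L')+b+1$. Conditional upon $\mathcal R_L(v)$, the
records $\mathcal R_{L'}(y)$ for $y\in Z_L(v)$ are mutually
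independent, and each has its unconditional distribution. Moreover, the
sets $Z_{L'}(y)$ for $y\in Z_L(v)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
A child is reached from its parent by a walk of length $2$ or $4$ that
starts with a chord and alternates between chords and edges of $C$. So
all vertices and data met in the first $L+L'$ generations belong to
reduced walks from $v$ of length at most $4(L+L')$, to which
Lemma~\ref{walks} applies.

Cases (a) and (b) exclude one another. Hence the walk to one child of a
vertex never extends the walk to another, and exploring a vertex
reveals no data attached to an extension of the walk to one of its
children. Fix a possible value of $\mathcal R_L(v)$. This fixes
$Z_L(v)$ and the walk $W_y$ to each $y\in Z_L(v)$. By induction, no
$W_y$ extends another, and the event that $\mathcal R_L(v)$ takes the
given value involves no data attached to an extension of any $W_y$.

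On the other hand, $\mathcal R_{L'}(y)$ depends only on data attached
to extensions of $W_y$, and $Z_{L'}(y)$ consists of last vertices of
such extensions. Both claims now follow from Lemma~\ref{walks}.
\end{proof}

For $0\le u\le1$, let $X_u$ be a random subset of $V$ that omits each
vertex with probability $u$, independently of the other vertices and of
the labels. Define
\[
f_L(v,u)=\pr\big(v\notin T^L(X_u)\mid\text{labels}\big),\qquad
\varphi_L(v)=f_L(v,1/5).
\]
Both are determined by $\mathcal R_L(v)$. We call the members of
\[
Y(L,\eta)=\{v\in V:\varphi_L(v)\le\eta\}
\]
the \textit{$(L,\eta)$-reliable} vertices. The next result allows the
reliable vertices to be substituted for the auxiliary set $X_{1/5}$.

\begin{cor}\label{substitute}
Suppose that $g>8(L+L')+b+1$, and that $Y=Y(L',\eta)$ satisfies
$\pr(y\notin Y)\le1/5$ for all $y\in V$. Then, conditional upon
$\mathcal R_L(v)$, the set $Y\cap Z_L(v)$ stochastically dominates
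$X_{1/5}\cap Z_L(v)$. In particular,
\[
\pr\big(v\notin T^L(Y)\mid\mathcal R_L(v)\big)\le\varphi_L(v).
\]
\end{cor}

\begin{proof}
Whether $y\in Y$ is determined by $\mathcal R_{L'}(y)$. By
Lemma~\ref{branching}, the vertices of $Z_L(v)$ therefore belong to $Y$
conditionally independently, each with probability at least $4/5$. The
last statement follows from the monotonicity of $T^L$.
\end{proof}

\section{A recurrence equation}\label{sec:rec}

In this section we assume that $k=4$. For $0\le u\le1$, put
\[
q=p(1-\eps)(1-u)^2,\qquad
\beta=p(1-\eps)(1-p)^4\big(1-(1-q)^4\big)^2,
\]
and define
\begin{equation}\label{Phi}
\Phi(u)=(1-q-\beta)^4+(1-p)^4-(1-p-\beta)^4 .
\end{equation}
We write $\Phi^L$ for the $L$th iterate of $\Phi$.

\begin{lemma}\label{recurrence}
If $g>8L+b+1$, then $\ex f_L(v,u)=\Phi^L(u)$ for all $v\in V$ and
$0\le u\le1$.
\end{lemma}

\begin{proof}
The case $L=0$ is trivial. Let $L=1$, and consider $w\in\Gamma(v)$. By
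Lemma~\ref{walks}, the probability that $vw$ is open and
$w\in S_1(X_u)$ is $q$. For the same reason, each of $w^+$ and $w^-$
lies in $D(X_u)$ with probability $1-(1-q)^4$. The pair $(v,w)$ is
vacant with probability $(1-p)^4$, whether or not $v\in\Gamma(w)$.
These last three events, the colour of $w$ and the state of $vw$ are
independent, so $w$ is a reserve for $v$ with probability $\beta$.

The four vertices of $\Gamma(v)$ behave independently, and a reserve is
never amber. There are two disjoint ways in which $v$ can fail to lie
in $T(X_u)$. The first is that $v\notin D(X_u)$ and $v$ has no reserve.
This has probability $(1-q-\beta)^4$. The second is that $v$ has a
reserve but $\Gamma(v)$ contains no amber vertex. This has probability
$(1-p)^4-(1-p-\beta)^4$. Their sum is $\Phi(u)$.

For $L>1$, condition upon $\mathcal R_1(v)$. By Lemma~\ref{branching}
and induction, the children of $v$ are missing from $T^{L-1}(X_u)$
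independently, each with probability $\Phi^{L-1}(u)$. The result
follows from the case $L=1$.
\end{proof}

Since $T$ is monotone, $\Phi$ is nondecreasing. The only numerical fact
we need is that it is a contraction of $[0,1/5]$.

\begin{lemma}\label{numerics}
There is an $\eps\in(0,0.01)$ such that $p\ge0.49$, $\Phi(1/5)<1/5$,
and $\Phi'(u)\le0.98$ for $0\le u\le1/5$.
\end{lemma}

\begin{proof}
The expression (\ref{Phi}) is a polynomial in $u$, $p$ and $\eps$, and
$p\to1/2$ as $\eps\to0$. By continuity, it suffices to show that
$\Phi(1/5)<1/5$ and $\Phi'\le0.97$ on $[0,1/5]$ when $p=1/2$ and
$\eps=0$. For these values, writing $a=1-u$ and $y=1-a^2/2$, we have
\[
\beta=\frac{(1-y^4)^2}{32},\qquad
\Phi(u)=(y-\beta)^4+\frac1{16}-\Big(\frac12-\beta\Big)^4 .
\]
At $u=1/5$ we get $y=0.68$ and $\beta=0.0193152\ldots$, so
\[
\Phi(1/5)<0.19054+0.0625-0.05338=0.19966 .
\]
Differentiation gives
\begin{equation}\label{derivative}
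\Phi'(u)=4a(y-\beta)^3+
\Big((y-\beta)^3-\big(\tfrac12-\beta\big)^3\Big)(1-y^4)\,ay^3 .
\end{equation}
For $0\le u\le1/5$ we have $0.8\le a\le1$, $0.5\le y\le0.68$ and
$0.0193\le\beta\le1/32$. If $t\le1$, the function $a(t-a^2/2)^3$ is
nonincreasing in $a$ on $[0.8,1]$, as its derivative is
$(t-a^2/2)^2(t-7a^2/2)$. Taking $t=0.9807$ and $t=1$, we obtain
\[
4a(y-\beta)^3\le3.2\,(0.6607)^3<0.923,\qquad
ay^3\le0.8\,(0.68)^3<0.252 .
\]
The difference of cubes in (\ref{derivative}) is nonnegative and at
most $(0.6607)^3-(15/32)^3<0.186$. Hence
$\Phi'(u)<0.923+0.186\cdot0.252<0.97$.
\end{proof}

We fix this $\eps$, for all values of $k$, and put
$\sigma=1/5-\Phi(1/5)>0$. By the chain rule,
\begin{equation}\label{contract}
0\le\Phi^L(u)\le\frac15-\sigma
\quad\text{and}\quad
0\le(\Phi^L)'(u)\le0.98^L
\end{equation}
for all $L\ge1$ and $0\le u\le1/5$. The reserves are needed here:
without them, the value of $\Phi(1/5)$ would be about $0.68^4$, which
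exceeds $1/5$.

\section{Reliable vertices}\label{sec:rel}

The bounds (\ref{contract}) are exponential in $L$, whereas the number
of vertices within distance $L$ of a given vertex may be of order
$\Delta^L$. We now show that most vertices are $(L,\eta)$-reliable with
$\eta$ doubly exponentially small.

\begin{prop}\label{reliable}
There is an absolute constant $K_0$ with the following property. Let
$k=4$ or $k\ge64$, and let $M\ge2$. Then there is an integer
$L=L(k,M)$ with
\[
1\le L\le K_0\left(1+\frac{\log M}{\log k}\right)
\]
such that, if $g>8L+b+1$, then $\pr\big(v\notin Y(L,2^{-M})\big)\le1/5$
for every $v\in V$.
\end{prop}

\begin{proof}
Suppose first that $k=4$. Choose an integer $\ell\ge1$ with
$0.98^\ell\le\sigma$, and put $N=64^\ell$, so that $|Z_\ell(v)|\le N$.
Let
\[
\eta_j=N^{-2}\,2^{-2^j}\qquad(j\ge0),
\]
and choose an integer $m\ge1$ with $0.98^m\le\sigma\eta_0$. The numbers
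$\ell$, $N$ and $m$ are absolute constants. Put $L_j=m+j\ell$ and
$Y_j=Y(L_j,\eta_j)$. We prove by induction on $j$ that
\begin{equation}\label{induct}
\pr(v\notin Y_j)\le1/5\quad\text{for all $v$, provided that }
g>8L_j+b+1 .
\end{equation}
Taking $j=\lceil\log M\rceil$ then gives the proposition.

For $j=0$, note that $X_0=V$, so $f_m(v,0)$ is either $0$ or $1$. By
Lemma~\ref{recurrence} and (\ref{contract}), it equals $1$ with
probability $\Phi^m(0)\le1/5-\sigma$. The random variable
$\varphi_m(v)-f_m(v,0)$ is nonnegative, and its mean is
$\Phi^m(1/5)-\Phi^m(0)\le0.98^m$. Markov's inequality gives
\[
\pr\big(\varphi_m(v)>\eta_0\big)\le
\frac15-\sigma+\frac{0.98^m}{\eta_0}\le\frac15 .
\]

For the inductive step, say that $v$ is \textit{safe} for a set $X$ if
$v\in T^\ell(X\setminus\{x\})$ for every $x\in V$. Given
$\mathcal R_\ell(v)$, this is an increasing property of
$X\cap Z_\ell(v)$. If $v$ lies in $T^\ell(X)$ but is not safe for $X$,
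then some vertex $x$ is pivotal, meaning that changing whether $x\in X$
changes whether $v\in T^\ell(X)$. With the labels fixed and $X=X_u$,
Russo's formula (see~\cite[Section~2.4]{grimmett}) states that the
expected number of pivotal vertices is
$\partial f_\ell(v,u)/\partial u$. Averaging over the labels, we get
\[
\pr(v\text{ is not safe for }X_{1/5})\le
\Phi^\ell(1/5)+(\Phi^\ell)'(1/5)\le
\frac15-\sigma+0.98^\ell\le\frac15 .
\]
By the induction hypothesis and Corollary~\ref{substitute}, $v$ is
therefore safe for $Y_j$ with probability at least $4/5$.

Fix labels for which $v$ is safe for $Y_j$, and let
$X'=T^{L_j}(X_{1/5})$. If $v\notin T^\ell(X')$, then at least two
vertices of $Y_j\cap Z_\ell(v)$ are missing from $X'$. Each such vertex
$y$ is missing with probability at most $\eta_j$. These events are
independent, because the sets $Z_{L_j}(y)$ are disjoint by
Lemma~\ref{branching}. Thus
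\[
\varphi_{L_{j+1}}(v)\le N^2\eta_j^2=\eta_{j+1},
\]
so $v\in Y_{j+1}$. This proves (\ref{induct}).

Now suppose that $k\ge64$. Put $\theta_L=5^{-(k/16)^L}$. We show by
induction on $L$ that $\pr(v\notin Y(L,\theta_L))\le1/5$ for all $v$,
provided that $g>8L+b+1$. This holds for $L=0$, since
$\varphi_0(v)=1/5$.

For the step from $L$ to $L+1$, call $w\in\Gamma(v)$ \textit{useful} if
$vw$ is open and $w\in S_1(Y(L,\theta_L))$. We have
$p(1-\eps)(4/5)^2\ge0.3$. So, by Lemma~\ref{walks} and
Corollary~\ref{substitute}, the number of useful vertices
stochastically dominates a binomial random variable with parameters $k$
and $0.3$. By Chebyshev's inequality, it is less than $k/8$ with
probability at most $0.21k/(0.175k)^2<1/5$.

Fix labels for which there are at least $k/8$ useful vertices. If
$v\notin T^{L+1}(X_{1/5})$, then each of them has a $C$-neighbour
outside $T^L(X_{1/5})$. As before, these events are independent, and
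each has probability at most $2\theta_L\le\theta_L^{1/2}$. Hence
$\varphi_{L+1}(v)\le\theta_L^{k/16}=\theta_{L+1}$, which completes the
induction. Finally, $k/16\ge k^{1/3}$, so $\theta_L\le2^{-M}$ for
$L=\lceil3\log M/\log k\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We use the Lov\'asz local lemma together with the standard bound on the
conditioned distribution; see~\cite[Chapter~5]{as} and~\cite{hss}. The
following form is obtained by giving every event the weight $2\eta$.

\begin{lemma}\label{lll}
Consider finitely many independent random variables and a finite family
of events, each determined by a specified set of the variables. Suppose
that each event has probability at most $\eta$ and shares variables
with at most $\Lambda$ events of the family, where $\Lambda\ge1$ and
$2\eta\Lambda\le1/2$. Then the event $\mathcal G$ that none of them
occurs has positive probability. Moreover, if an event $\mathcal E$ is
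determined by a set of variables that meets the sets of at most $t$
events of the family, then
\[
\pr(\mathcal E\mid\mathcal G)\le(1-2\eta)^{-t}\,\pr(\mathcal E).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose an absolute constant $M_0\ge2$ such that
\begin{equation}\label{M0}
\sqrt x\ge16K_0(1+\log x)+2b+3+\log(4/\eps)
\qquad\text{for all }x\ge M_0 .
\end{equation}
Put $M=M_0(\log\Delta)^2$ and $\eta=2^{-M}$, and let $L=L(k,M)$ be
given by Proposition~\ref{reliable}. Since
$\log k\ge\frac14\log\delta$, we have
\[
L\le K_0\left(1+\log M_0+\frac{8\log\log\Delta}{\log\delta}\right).
\]
So, for a sufficiently large absolute constant $K$, condition
(\ref{girth}) implies that
\[
g>16L+b+1\qquad\text{and}\qquad g\ge8/\eps .
\]

Let $Y=Y(L,\eta)$. For $v\in V$, let $\mathcal E_v$ be the event that
$v\in Y$ and $v\notin T^L(Y)$. Proposition~\ref{reliable} allows us to
apply Corollary~\ref{substitute} with $L'=L$. The event $v\in Y$ is
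determined by $\mathcal R_L(v)$, and on this event
$\varphi_L(v)\le\eta$. Therefore
\[
\pr(\mathcal E_v)\le\eta .
\]

Both $\mathcal E_v$ and the event $v\in Y$ are determined by
$\mathcal R_{2L}(v)$. So they depend only on labels of vertices, chords
and pairs lying within distance $\rho=8L+b+1$ of $v$. Put
$\Lambda=\Delta^{2\rho+1}$, which bounds the number of vertices within
distance $2\rho$ of any vertex. Each of these events shares labels with
at most $\Lambda$ of the events $\mathcal E_w$, and each label is used
by at most $\Lambda$ of them. By (\ref{M0}) and
$\sqrt M\ge\log\Delta\ge1$,
\[
M\ge\big(2\rho+1+\log(4/\eps)\big)\log\Delta
\ge\log\Lambda+\log(4/\eps).
\]
Thus $2\eta\Lambda\le\eps/2$. By Lemma~\ref{lll}, the event
$\mathcal G$ that no $\mathcal E_v$ occurs has positive probability. We
also have
\begin{equation}\label{inflation}
(1-2\eta)^{-\Lambda}\le(1-\eps/2)^{-1}.
\end{equation}

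On $\mathcal G$ we have $Y\subseteq T^L(Y)$. For any fixed vertex $v$,
Lemma~\ref{lll} and (\ref{inflation}) give
\[
\pr(Y=\emptyset\mid\mathcal G)\le\pr(v\notin Y\mid\mathcal G)
\le\frac{1}{5(1-\eps/2)}\le\frac12 .
\]
By Lemmas~\ref{correct} and~\ref{parity}, it follows that
\begin{equation}\label{half}
\pr(\text{some Hamilton cycle $C'\ne C$ has all its chords open}
\mid\mathcal G)\ge\frac12 .
\end{equation}
Here the chords of $C'$ are its edges outside $C$. In particular, $G$
has a second Hamilton cycle.

It remains to count the Hamilton cycles. Let $C'\ne C$ be one of them.
The symmetric difference of $C$ and $C'$ is nonempty and has all
degrees even, so it has at least $g$ edges. Half of these lie in $C'$.
Choose $t=\lceil g/2\rceil$ edges of $C'$ outside $C$. By
Lemma~\ref{lll} and (\ref{inflation}), the probability that they are
all open, conditional upon $\mathcal G$, is at most
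\[
\left(\frac{1-\eps}{1-\eps/2}\right)^{t}\le(1-\eps/2)^{g/2}
\le2^{-\eps g/4}.
\]
By (\ref{half}) and the union bound, the number of Hamilton cycles
other than $C$ is at least $2^{\eps g/4-1}\ge2^{\eps g/8}$. The theorem
follows with $c=\eps/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aj} S. Abbasi and A. Jamshed, A degree constraint for uniquely
Hamiltonian graphs, \emph{Graphs Combin.} {\bf 22} (2006), 433--442.

\bibitem{as} N. Alon and J. H. Spencer, \emph{The Probabilistic
Method}, 3rd ed., Wiley, 2008.

\bibitem{bj} J. A. Bondy and B. Jackson, Vertices of small degree in
uniquely Hamiltonian graphs, \emph{J. Combin. Theory Ser. B} {\bf 74}
(1998), 265--275.

\bibitem{bd} G. Brinkmann and M. De Pauw, Uniquely hamiltonian graphs
for many sets of degrees, \emph{Discrete Math. Theor. Comput. Sci.}
{\bf 26}(3) (2024), \#7.

\bibitem{fleischner} H. Fleischner, Uniquely Hamiltonian graphs of
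minimum degree 4, \emph{J. Graph Theory} {\bf 75} (2014), 167--177.

\bibitem{gjlsz} J. Goedgebeur, J. Jooken, O.-H. S. Lo, B. Seamone and
C. T. Zamfirescu, Few hamiltonian cycles in graphs with one or two
vertex degrees, arXiv:2211.08105.

\bibitem{gmz} J. Goedgebeur, B. Meersman and C. T. Zamfirescu, Graphs
with few hamiltonian cycles, \emph{Math. Comp.} {\bf 89} (2020),
965--991.

\bibitem{grimmett} G. Grimmett, \emph{Percolation}, 2nd ed., Springer,
1999.

\bibitem{hss} B. Haeupler, B. Saha and A. Srinivasan, New constructive
aspects of the Lov\'asz local lemma, \emph{J. ACM} {\bf 58} (2011),
Article 28.

\bibitem{hsv} P. Haxell, B. Seamone and J. Verstra\"ete, Independent
dominating sets and Hamiltonian cycles, \emph{J. Graph Theory} {\bf 54}
(2007), 233--244.

\bibitem{hw} C. Hoppen and N. Wormald, Induced forests in regular
graphs with large girth, \emph{Combin. Probab. Comput.} {\bf 17}
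(2008), 389--410.

\bibitem{lw} J. Lauer and N. Wormald, Large independent sets in regular
graphs of large girth, \emph{J. Combin. Theory Ser. B} {\bf 97} (2007),
999--1009.

\bibitem{lln} H. Liu, X. Liu and B. Ning, Every $r$-regular Hamiltonian
graph with $r\ge17$ contains a second Hamilton cycle, arXiv:2611.06985.

\bibitem{lms} M. Luby, M. Mitzenmacher and M. A. Shokrollahi, Analysis
of random processes via And-Or tree evaluation, \emph{Proc. 9th
ACM--SIAM Symposium on Discrete Algorithms} (1998), 364--373.

\bibitem{sheehan} J. Sheehan, The multiplicity of Hamiltonian circuits
in a graph, in \emph{Recent Advances in Graph Theory}, Academia,
Prague, 1975, 477--480.

\bibitem{thomason} A. G. Thomason, Hamiltonian cycles and uniquely edge
colourable graphs, \emph{Ann. Discrete Math.} {\bf 3} (1978), 259--268.

\bibitem{thomassen96} C. Thomassen, On the number of Hamiltonian cycles
in bipartite graphs, \emph{Combin. Probab. Comput.} {\bf 5} (1996),
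437--442.

\bibitem{thomassen97} C. Thomassen, Chords of longest cycles in cubic
graphs, \emph{J. Combin. Theory Ser. B} {\bf 71} (1997), 211--214.

\bibitem{thomassen98} C. Thomassen, Independent dominating sets and a
second Hamiltonian cycle in regular graphs, \emph{J. Combin. Theory
Ser. B} {\bf 72} (1998), 104--109.

\bibitem{tutte} W. T. Tutte, On Hamiltonian circuits, \emph{J. London
Math. Soc.} {\bf 21} (1946), 98--101.

\end{thebibliography}

\end{document}
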